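\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{\textbf{Arbitrarily small first zeros of $L$-functions of fixed degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Fr{\operatorname{Frob}}
\def\gp{\tilde{\gamma}^{+}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcounter{remark}
\newenvironment{remark}{\par\medskip\noindent\refstepcounter{remark}\textbf{Remark \theremark}\ }{\par\medskip}
\newenvironment{proof}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Hughes and Rudnick, and then Bernard, bounded the lowest zero in a family of $L$-functions by a positive multiple of the mean spacing. The expected multiple is $0$. We reach this value over a fixed field $\F_q(t)$: for Dirichlet characters whenever $q\geq5$ and, with a power saving, for quadratic characters and symmetric powers of elliptic curves when $q$ is a large enough power of an odd prime. For two thin subfamilies, we also compute the one-level density with no restriction on the support.
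\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preview of results}

According to the conjectures of Katz and Sarnak \cite{KS}, a natural family of $L$-functions contains members whose first zero is arbitrarily small compared with the mean spacing. Hughes and Rudnick \cite{HR} and Bernard \cite{Be} showed that a density theorem for test functions with Fourier support in $]-\nu,\nu[$ produces a zero below an explicit multiple of the mean spacing (see also \cite{CCM}). This multiple is positive for every finite $\nu$.

The same obstacle is met over $\F_q(t)$, although the Riemann hypothesis is a theorem there. For quadratic characters, Rudnick \cite{Ru} obtained $\nu=2$. Using the homological stability theorems of \cite{BDPW} and \cite{MPPRW}, Wang (\cite{Wa}, theorem 1.3) obtained any given $\nu$, provided $q$ is large in terms of $\nu$. Once $q$ is chosen, $\nu$ is again finite. Our purpose is to remove the positive multiple altogether, while keeping both the field and the degree of the Euler product fixed.

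\paragraph*{Extreme low-lying zeros}
Throughout, $q=p^e$ is fixed. We write $\gp$ for the smallest \emph{strictly positive} ordinate of a zero, normalised to have mean spacing $1$. Let $\mathcal{D}(M)$ be the set of primitive Dirichlet characters of $\F_q[t]$ whose conductor has degree $M$. When $p$ is odd, we consider two more families.
\begin{itemize}
\item $\mathcal{Q}(g)$ is the set of quadratic characters attached to the monic squarefree $D\in\F_q[t]$ of degree $2g+2$. Their non-trivial zeros are those of the curves $y^2=D(t)$, of genus $g$.
\item $\mathcal{H}_r(M)$ is the set of the functions $L(Sym^rE,s)$, where $E$ is a semistable elliptic curve over $\F_q(t)$ whose conductor has degree $M$.
\end{itemize}

\begin{theorem}\label{th:1}
\begin{enumerate}
\item[(i)] If $q\geq 5$, then
$$\liminf_{M\to+\infty}\ \min_{\mathcal{D}(M)}\gp=0 .$$
\item[(ii)] Let $p$ be odd. For every large $g$, we have
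$$\min_{\mathcal{Q}(g)}\gp\ll\frac{g^{1-e/8}}{\log g},$$
and the exponent $1-e/8$ can be replaced by $1-e/4$ for infinitely many $g$. If $e\geq8$ and $\beta>0$, then for every large $g$ at least $\exp(g^{1-4/e})$ members of $\mathcal{Q}(g)$ satisfy $\gp\leq\beta$.
\item[(iii)] Let $p$ be odd and $r\geq1$. For every large $M$, we have
$$\min_{\mathcal{H}_r(M)}\gp\ll M^{1-\frac{e}{8r(2r+1)}} .$$
\end{enumerate}
\end{theorem}

\begin{remark}
This theorem is unconditional. It shows that the analogue of theorem 1 of \cite{Be} holds with right-hand side $0$ for $\mathcal{Q}$ if $e\geq8$, and for $\mathcal{H}_r$ if $e>8r(2r+1)$. For larger $e$ the saving is a power of the number of zeros. The density conjecture, which concerns fixed test functions, gives no such rate.
\end{remark}

\paragraph*{Proportion of $L$-functions with a small first zero}
In \cite{HR} and \cite{Be}, a positive proportion of first zeros below $\beta$ is obtained only when $\beta$ exceeds a threshold. Here is a family with no threshold. Fix a character $\chi$ of $\F_q^\times$ of order $q-1$. For $k$ odd and prime to $p$, let
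\begin{equation}\label{eq:defX}
X_k(h)=\chi\Big(\prod_{\zeta^k=1}h(\zeta)\Big)\qquad(h\in\F_q[t]).
\end{equation}
If $q>2$, this is a primitive Dirichlet character modulo $t^k-1$. Let $\mathcal{P}(x)$ be the set of primes $k$ with $q<k\leq x$ for which $q$ is a primitive root.

\begin{theorem}\label{th:2}
Let $q\geq5$ be a non-square, and assume the Riemann hypothesis for the Dedekind zeta functions of number fields. Then, for every $\beta\in[0,1]$,
$$\lim_{x\to+\infty}\frac{|\{k\in\mathcal{P}(x):\ \gp(X_k)\leq\beta\}|}{|\mathcal{P}(x)|}=\beta .$$
Moreover, for every Schwartz function $\Phi$, the sum $D[\Phi]$ of $\Phi$ over the normalised zeros satisfies
$$\lim_{x\to+\infty}\E_{k\in\mathcal{P}(x)}\,D[\Phi](X_k)=\int_\R\Phi(y)dy .$$
\end{theorem}

The hypothesis is used only to control the set $\mathcal{P}(x)$. Proofs of it have very recently been announced (see \cite{Liu}); we keep it as an assumption.

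There is also a density theorem for the curves behind theorem \ref{th:1}(ii). Let $\mathcal{A}_m$ be the set of separable additive polynomials $A\in\F_q[t]$ of degree $p^m$ which split over $\F_{q^m}$ and do not take the value $1$ on $\F_q$. The curve
$$C_A:\quad y^2=A(t)\big(A(t)-4\big)$$
has genus $g=p^m-1$.

\begin{theorem}\label{th:3}
Let $p$ be odd and $e\geq4$. Let $m>e$ be a prime modulo which $p$ is a primitive root. For every Schwartz function $\Phi$, we have
$$\E_{A\in\mathcal{A}_m}\,D[\Phi](C_A)=\int_\R\Phi(y)dy+O\left(\frac1g+\frac{g^{2-e/2}}{(\log g)^2}\right).$$
\end{theorem}

There are infinitely many such $m$ for all primes $p$ with at most two exceptions \cite{HB}, and for every $p$ under the hypothesis of theorem \ref{th:2} \cite{Ho}.

\begin{remark}
These results have clear limits. They say nothing about number fields, and they do not give a positive proportion in the full families $\mathcal{D}$, $\mathcal{Q}$ and $\mathcal{H}_r$. The subfamilies of theorems \ref{th:2} and \ref{th:3} are very thin and do not follow the random matrix model. In the first one, the zeros form a translated lattice. In the second one, the density is the unitary one although the characters are quadratic.
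\end{remark}

\paragraph*{Related constructions}
The factorisation into Jacobi sums in section \ref{sec:prop} goes back to Weil \cite{We}. Base change by additive polynomials was studied by Pries and Ulmer \cite{PU}. For $A=t^{q^m}-t$, Griffon \cite{Gr} factored the $L$-function of an elliptic curve into Kloosterman sums and bounded the discrepancy of their angles. In that case there are about $q^m$ zeros, while the angles are located only to within $q^{-m/4}$. Our observation is that a single angle over $\F_{q^m}$ already occurs in an $L$-function with $O(p^m)$ zeros. The idea of transporting a zero from one hyperelliptic curve to many others by coverings is due to Li \cite{Li}.

\subsection{Notations}
\begin{itemize}
\item $\widehat\Phi(u)=\int_\R\Phi(y)e^{-2i\pi uy}dy$, and $\E$ is the mean over a finite set.
\item On a finite field $F$ of characteristic $p$, we put $\psi_F(x)=\exp(2i\pi\Tr_{F/\F_p}(x)/p)$. The index is dropped when $F$ is clear.
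\item All multiplicative characters, including the trivial one, vanish at $0$. We put $G(\chi)=\sum_x\chi(x)\psi(x)$ and $J(\omega,\chi)=\sum_x\omega(x)\chi(1-x)$.
\item Implied constants may depend on $q$, on $r$ and on the test functions.
\end{itemize}

\subsection{Statistics for low-lying zeros}
Put $u=q^{-s}$. By the theorems of Weil and Deligne, each of our complete $L$-functions, in its analytic normalisation, can be written
$$\prod_{j=1}^{N}\left(1-\sqrt q\,e^{i\theta_j}u\right),\qquad\theta_j\in\R .$$
We call the numbers $\theta_j+2\pi l$ $(l\in\Z)$ its \emph{angles}. An angle $\theta$ corresponds to the zero $\frac12+i\theta/\log q$, and the normalised ordinate is $\tilde\gamma=N\theta/2\pi$. In each family, $N$ differs from the degree of the conductor of the $L$-function by a bounded amount, so this is asymptotically the normalisation of \cite{Be}. We put $D[\Phi]=\sum\Phi(\tilde\gamma)$, with multiplicities. We shall use Poisson summation in the form
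\begin{equation}\label{eq:poisson}
\sum_{l\in\Z}\Phi\left(T\Big(\frac{\varphi}{2\pi}+l\Big)\right)=\frac1T\sum_{j\in\Z}\widehat\Phi\Big(\frac jT\Big)e^{ij\varphi}.
\end{equation}

\subsection{Which zero is the first one?}
Over $\F_q(t)$, an $L$-function may vanish at $1/2$ even when its functional equation does not force it to \cite{Li}. Such a zero says nothing about small non-zero ordinates, and this is why $\gp$ ignores it. Upper bounds for $\gp$ apply \emph{a fortiori} to the first zero as defined in \cite{Be}. Note also that we never move a zero by translating $s$: all the $L$-functions above carry their usual normalisation.

\section{Proportion of $L$-functions with a small first zero}\label{sec:prop}

This section contains the proof of theorem \ref{th:2}. We first compute the $L$-functions, in a generality which will also serve for theorem \ref{th:1}(i).

Let $Q$ be a power of $p$. We identify a character of $\F_{Q^n}^\times$ with its compositions with the norms from larger fields. The group of all characters is then isomorphic to the prime-to-$p$ part of $\Q/\Z$. An orbit $o$ of the map $\Omega\mapsto\Omega^Q$ consists of characters of $\F_{Q^{|o|}}^\times$. Given a character $\chi$ of $\F_Q^\times$, we write $J_o$ for the common value of the sums $J(\Omega,\chi)$, $\Omega\in o$, taken over $\F_{Q^{|o|}}$.

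\begin{lemma}\label{lem:jacobi}
Let $k$ be odd and prime to $p$. Let $\chi\neq1$ and $\omega$ be characters of $\F_Q^\times$, with $\omega$ of odd order and $\omega\chi^k\neq1$. Put $Y(h)=\omega(h(0))\chi(\prod_{\zeta^k=1}h(\zeta))$. Then
\begin{equation}\label{eq:factor}
\sum_{h\in\F_Q[t]\text{ monic}}Y(h)u^{\deg h}=\prod_o\left(1+J_ou^{|o|}\right),
\end{equation}
where $o$ runs over the orbits of the $k$ solutions of $\Omega^k=\omega$. If $t^k-1$ has $\varrho$ irreducible factors over $\F_Q$, then
\begin{equation}\label{eq:top}
\prod_oJ_o=(-1)^{k-\varrho}\,\chi(k)^k\,G(\chi)^k\,\frac{G(\omega)}{G(\omega\chi^k)} .
\end{equation}
\end{lemma}

\begin{proof}
The logarithm of the left-hand side of (\ref{eq:factor}) is $\sum_nS_nu^n/n$, where $S_n$ is the sum of $Y$ over the characteristic polynomials of the elements of $\F_{Q^n}$. Since $k$ is odd and $\omega(-1)=1$, we have
$$S_n=\sum_{x\in\F_{Q^n}^\times}\omega(x)\chi(1-x^k)=\sum_{\Omega^k=\omega}J(\Omega,\chi).$$
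The last sum is over characters of $\F_{Q^n}^\times$, and is obtained by expanding $y\mapsto\chi(1-y)$ in these characters. By the Hasse--Davenport relation, an orbit $o$ contributes $-|o|(-J_o)^{n/|o|}$ if $|o|$ divides $n$, and nothing otherwise. This gives (\ref{eq:factor}).

The product of the $J_o$ is therefore the sum of $Y(h)$ over the monic $h$ of degree $k$. Let $P=t^{k+1}-t$ and $B=\F_Q[t]/(P)$. By Lagrange interpolation, the coefficient of $t^k$ in a polynomial $h$ of degree at most $k$ is $\Tr_{B/\F_Q}(h/P')$. Hence
$$\prod_oJ_o=Y(P')\sum_{\Tr b=1}Y(b),\qquad\text{with } Y(P')=\omega(-1)\chi(k^k)=\chi(k)^k .$$
The restriction of $Y$ to $\F_Q^\times$ is $\omega\chi^k\neq1$. Sorting the elements $b\in B$ by their trace, we get
$$\sum_{b\in B}Y(b)\psi(\Tr b)=G(\omega\chi^k)\sum_{\Tr b=1}Y(b).$$
The left-hand side is a product over the irreducible factors of $P$. The factor $t$ gives $G(\omega)$, and a factor of $t^k-1$ of degree $f$ gives $-(-G(\chi))^f$. This proves (\ref{eq:top}).
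\end{proof}

We return to the character $\chi$ of order $q-1$ and take $Q=q$, $\omega=1$. The orbit $\{1\}$ contributes $1-u$ to (\ref{eq:factor}), and $X_k(t)=1$. Thus, if $\chi^k\neq1$,
\begin{equation}\label{eq:LX}
L(X_k,s)=\prod_{o\neq\{1\}}\left(1+J_ou^{|o|}\right),\qquad N=k-1 .
\end{equation}

\begin{lemma}\label{lem:irr}
Write $G(\chi)=\sqrt q\,e^{2i\pi\alpha}$. If $q\geq5$, then $\alpha$ is irrational.
\end{lemma}

\begin{proof}
For a suitable prime above $p$, $\chi$ is the inverse of the Teichm\"uller character. By Stickelberger's theorem, $G(\chi)$ has valuation $1/(p-1)$ at this prime, the valuation of $p$ being $1$. If $\alpha$ were rational, this valuation would be $e/2$. Then $e(p-1)=2$, so $q=3$ or $q=4$.
\end{proof}

\begin{lemma}\label{lem:artin}
Under the hypotheses of theorem \ref{th:2}, for every irrational $\eta$ we have
$$\sum_{k\in\mathcal{P}(x)}e^{2i\pi k\eta}=o(|\mathcal{P}(x)|).$$
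\end{lemma}

\begin{proof}
Let $\mathcal{P}_y$ be the set of primes which split completely in none of the fields $\Q(\mu_\ell,q^{1/\ell})$, with $\ell\leq y$ prime. It contains $\mathcal{P}=\bigcup_x\mathcal{P}(x)$. Hooley's theorem \cite{Ho} says that $\mathcal{P}$ has a positive density among the primes, equal to the limit of the densities of the sets $\mathcal{P}_y$. By inclusion and exclusion, it is therefore enough to prove that the sum of $e^{2i\pi k\eta}$, over the primes $k\leq x$ which split completely in a fixed Galois number field $K$, is $o(x/\log x)$. By partial summation, this follows from $S(x,\eta)=o(x)$, where
$$S(x,\eta)=\sum_{\mathrm{N}\mathfrak{a}\leq x}\Lambda_K(\mathfrak{a})e^{2i\pi\eta\mathrm{N}\mathfrak{a}} .$$

Choose a reduced fraction $a/b$ with $b\leq x^{3/4}$ and $|\eta-a/b|\leq b^{-1}x^{-3/4}$. We expand $n\mapsto e^{2i\pi an/b}$, for $n$ prime to $b$, in Dirichlet characters modulo $b$. Each coefficient has modulus at most $\sqrt b/\phi(b)$, and at most $[K:\Q]$ characters become principal after composition with the norm. The Riemann hypothesis for $K(\mu_b)$ gives, for $y\leq x$,
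$$S(y,a/b)=cy+O_K\big(\sqrt{bx}\log^2x\big),\qquad c\ll_K\sqrt b/\phi(b).$$
Another partial summation yields
$$S(x,\eta)\ll_K\frac{x\sqrt b}{\phi(b)}+\Big(1+\frac{x^{1/4}}{b}\Big)\sqrt{bx}\log^2x\ll_K\frac{x\sqrt b}{\phi(b)}+x^{7/8}\log^2x .$$
As $\eta$ is irrational, $b$ tends to infinity with $x$.
\end{proof}

\paragraph*{Proof of theorem \ref{th:2}}
Let $k\in\mathcal{P}(x)$. The non-trivial characters of order $k$ form one orbit, and $\varrho=2$. Since $J_{\{1\}}=G(1)=-1$, relations (\ref{eq:top}) and (\ref{eq:LX}) give
$$L(X_k,s)=1-\frac{\chi(k)^kG(\chi)^k}{G(\chi^k)}\,u^{k-1}.$$
The normalised zeros are thus the points of $x_k+\Z$, where $x_k=k\alpha+c(k)$ and $c(k)\in\R/\Z$ depends only on $k$ modulo $p(q-1)$. For an integer $j\neq0$, the function $k\mapsto e^{2i\pi jx_k}$ is a finite linear combination of functions $e^{2i\pi k\eta}$ with $\eta\in j\alpha+\Q$. By lemmas \ref{lem:irr} and \ref{lem:artin} and Weyl's criterion, the $x_k$ are equidistributed modulo $1$. Both assertions follow, because $\gp(X_k)$ is the representative of $x_k$ in $]0,1]$ and $D[\Phi](X_k)=\sum_l\Phi(x_k+l)$. \hfill$\Box$

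\section{The smallest zero}

This section contains the proofs of theorems \ref{th:1} and \ref{th:3}.

\paragraph*{Sketch of the proof}
\begin{itemize}
\item In subsection \ref{ss:dir}, we replace the primes of section \ref{sec:prop} by integers with two fixed prime factors. A theorem of Furstenberg then gives (i).
\item In subsection \ref{ss:add}, we show that the zeros of a pull-back by an additive polynomial are read from a Fourier transform, evaluated on a finite group $V$. Any given $v\in\F_{q^m}$ lies in such a group of order at most $p^m$.
\item In subsections \ref{ss:kl} and \ref{ss:sym}, Deligne's theorem provides a point $v$ whose angle is smaller than a negative power of $q^m=(p^m)^e$.
\item In subsection \ref{ss:cover}, explicit coverings carry this zero to every large conductor.
\item In subsection \ref{ss:dens}, we average over $V$ and obtain theorem \ref{th:3}.
\end{itemize}

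\subsection{Dirichlet characters}\label{ss:dir}

\paragraph*{Proof of theorem \ref{th:1}(i)}
Fix two distinct odd primes $\ell_1,\ell_2$ which do not divide $p(q-1)$. Let $f$ be the order of $q$ modulo $\ell_1\ell_2$, let $Q=q^f$, and let $d_0$ be the largest divisor of $Q-1$ composed of $\ell_1$ and $\ell_2$. Let $\omega$ be a character of $\F_Q^\times$ of order $d_0$, and let $\chi_Q$ be the composition of $\chi$ with the norm from $\F_Q$. Choose powers $L_i>1$ of $\ell_i$ with $L_i\equiv1$ modulo $p(q-1)$, and put
$$k=L_1^aL_2^b,\qquad d=d_0k\qquad(a,b\geq0).$$

For $\ell\in\{\ell_1,\ell_2\}$ we have $v_\ell(Q^n-1)=v_\ell(d_0)+v_\ell(n)$. Hence $Q$ has order $k$ modulo $d$, and $q$ has order $fk$. The $k$ solutions of $\Omega^k=\omega$ all have order $d$, so they form a single orbit under $\Omega\mapsto\Omega^Q$. The irreducible factors of $t^k-1$ over $\F_Q$ have degrees dividing $k$, hence odd, so $k-\varrho$ is even. Since $k\equiv 1$ modulo $p(q-1)$, relation (\ref{eq:top}) becomes
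$$J(\Omega,\chi)=\frac{G(\omega)}{G(\omega\chi_Q)}\,G(\chi_Q)^k ,$$
where the Jacobi sum is taken over $\F_{q^{fk}}$. Now $G(\chi_Q)=-(-G(\chi))^f$. By lemma \ref{lem:irr}, we may write
$$-J(\Omega,\chi)=q^{fk/2}e^{2i\pi(k\alpha'+c)},$$
with $\alpha'$ irrational, and with $\alpha'$ and $c$ independent of $k$.

The orbit of $\Omega$ under $\Omega\mapsto\Omega^q$ has length $fk$. By (\ref{eq:LX}), the polynomial $1+J(\Omega,\chi)u^{fk}$ divides $L(X_d,s)$. Therefore all the points of
$$\frac{d-1}{fk}\,(k\alpha'+c+\Z)$$
are normalised zeros of $L(X_d,s)$. Furstenberg's theorem (\cite{Fu}, theorem IV.1) states that, for multiplicatively independent integers $L_1,L_2>1$ and irrational $\alpha'$, the numbers $L_1^aL_2^b\alpha'$ are dense modulo $1$. So, for each $\varepsilon>0$, infinitely many $k$ satisfy $k\alpha'+c\in\,]0,\varepsilon[$ modulo $1$. For these, $\gp(X_d)\leq\varepsilon d_0/f$. \hfill$\Box$

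\subsection{Additive polynomials}\label{ss:add}

From now on, $p$ is odd. For a separable additive polynomial $A=\sum_{i=0}^ha_it^{p^i}\in\F_q[t]$, with $a_0a_h\neq0$, put
$$A^*(v)=\sum_{i=0}^h(a_iv)^{p^{h-i}},\qquad V_A=\{v\in\overline{\F}_q:\ A^*(v)=0\}.$$
We call a finite subgroup of $\overline{\F}_q$ \emph{stable} if it is preserved by $\sigma:v\mapsto v^q$.

\begin{lemma}\label{lem:add}
\begin{enumerate}
\item[(a)] Every stable subgroup $V$ is equal to $V_A$ for exactly $q-1$ polynomials $A$, and $\deg A=|V|$.
\item[(b)] Let $F$ be a finite extension of $\F_q$. The annihilator of $A(F)$ for the pairing $\psi_F(vt)$ is $V_A\cap F$. For every function $K$ on $F$, we have
$$\sum_{x\in F}K(A(x))=\sum_{v\in V_A\cap F}\ \sum_{t\in F}K(t)\psi_F(vt).$$
\item[(c)] If $v$ has degree $m$ over $\F_q$, then $v\in V_A$ for some $A$ with $m\leq\deg A\leq p^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
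The map $A\mapsto A^*$ permutes the separable additive polynomials of degree $p^h$ over $\F_q$. Those with kernel $V$ are the non-zero scalar multiples of $\prod_{v\in V}(t-v)$. This proves (a).

For $v,x\in F$, we have $\Tr_{F/\F_p}(vA(x))=\Tr_{F/\F_p}(A^*(v)x^{p^h})$, which identifies the annihilator. Its order is that of the kernel of $A$ on $F$. Hence the number of solutions of $A(x)=t$ in $F$ is $\sum_{v\in V_A\cap F}\psi_F(vt)$, and (b) follows.

For (c), apply (a) to the $\F_p$-span of the $m$ conjugates of $v$.
\end{proof}

\subsection{Kloosterman angles}\label{ss:kl}

Let $F=\F_Q$ be a finite extension of $\F_q$ and $v\in F^\times$. By Weil's theorem, we may write
$$-\sum_{z\in F^\times}\psi_F\big(v(z+z^{-1})\big)=2\sqrt Q\cos\vartheta(v),$$
and passing to an extension of degree $n$ of $F$ replaces $\vartheta(v)$ by $n\vartheta(v)$. We define $\varphi_\pm(v)\in\R/2\pi\Z$ and $\tau_j(v)$ by
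$$e^{i\varphi_\pm(v)}=\psi_F(2v)e^{\pm i\vartheta(v)},\qquad\tau_j(v)=e^{ij\varphi_+(v)}+e^{ij\varphi_-(v)} .$$

\begin{lemma}\label{lem:angles}
Let $A$ be a separable additive polynomial over $\F_q$. The angles of $C_A$ are the numbers
$$\frac{\varphi_\pm(v)+2\pi l}{\deg v}\qquad(l\in\Z),$$
where $v$ runs over representatives of the $\sigma$-orbits in $V_A\setminus\{0\}$ and $\varphi_\pm(v)$ is computed over $\F_q(v)$. None of them is $0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the quadratic character of $F$ and $K(t)=\lambda(t(t-4))$. The equation $z+2+z^{-1}=t$ has $1+K(t)$ solutions. So $\sum_tK(t)\psi_F(vt)$ equals $-\sqrt Q\,\tau_1(v)$ if $v\neq0$, and $-1$ if $v=0$. The curve $C_A$ has two rational points at infinity. Lemma \ref{lem:add}(b) gives
$$|C_A(F)|=Q+1-\sqrt Q\sum_{v\in V_A\cap F^\times}\tau_1(v)$$
for every $F$, which is the first assertion.

If $\varphi_\pm(v)=0$, then $e^{i\vartheta(v)}$ is a root of unity, and the Kloosterman sum is $\sqrt Q$ times an algebraic integer. But it is a sum of $Q-1$ roots of unity of order dividing $p$, so it is congruent to $-1$ modulo every prime above $p$. This is a contradiction.
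\end{proof}

\begin{lemma}\label{lem:katz}
For every integer $j\neq0$ and every $a\in F\setminus\{4,-4\}$, we have
$$\Big|\sum_{v\in F^\times}\tau_j(v)\psi_F(av)\Big|\leq2|j|\sqrt Q .$$
\end{lemma}

\begin{proof}
The Kloosterman sheaf of rank $2$ is lisse on $\mathbb{G}_m$, tame at $0$, has slopes $1/2$ at infinity and has geometric monodromy group $SL_2$ (\cite{Ka1}, theorems 4.1.1 and 11.1). The angles $\vartheta(v)$ are those of its pull-back by $v\mapsto v^2$. This pull-back has slopes $1$ at infinity, and its monodromy group is still $SL_2$ because $SL_2$ is connected.

For $n\geq1$, its $n$-th symmetric power, twisted by the Artin--Schreier sheaf of $\psi_F(bv)$, is therefore geometrically irreducible of rank $n+1$, tame at $0$, with Swan conductor at most $n+1$ at infinity. The Euler--Poincar\'e formula and Deligne's theorem \cite{De} give
$$\Big|\sum_{v\in F^\times}U_n(\cos\vartheta(v))\psi_F(bv)\Big|\leq(n+1)\sqrt Q\qquad(b\in F),$$
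where $U_n$ is the Chebyshev polynomial of the second kind.

By conjugation we may assume $j\geq1$. Then $\tau_j(v)=\psi_F(2jv)(U_j-U_{j-2})(\cos\vartheta(v))$, with $U_{-1}=0$. The polynomial $U_0$ occurs only for $j=2$, and its contribution has modulus $1$ because $a+4\neq0$.
\end{proof}

\begin{proposition}\label{pro:hyp}
For every large $m$, there is a separable additive $A\in\F_q[t]$ with $m\leq\deg A\leq p^m$ such that $C_A$ has an angle $\theta$ with $0<\theta\ll q^{-m/4}/m$.
\end{proposition}

\begin{proof}
Let $Q=q^m$. Fix a smooth function $w\geq0$, not identically zero, with support in $]1,2[$. For $T\geq1$, relation (\ref{eq:poisson}) and lemma \ref{lem:katz} with $a=0$ give
$$\sum_{v\in\F_Q^\times}\sum_\pm\sum_{l\in\Z}w\left(T\Big(\frac{\varphi_\pm(v)}{2\pi}+l\Big)\right)=\frac{2(Q-1)\widehat w(0)}{T}+O\big(T\sqrt Q\big).$$
Take $T=cQ^{1/4}$ with $c>0$ small enough. The sum is then $\gg Q^{3/4}$, whereas the elements of the proper subfields contribute $O(\sqrt Q)$. So some $v$ of degree $m$ has $\varphi_+(v)$ or $\varphi_-(v)$ in $]2\pi/T,4\pi/T[$ modulo $2\pi$. We conclude with lemmas \ref{lem:add}(c) and \ref{lem:angles}.
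\end{proof}

\subsection{Symmetric powers}\label{ss:sym}

For a non-constant $P\in\F_q[t]$, let $E_P$ be the elliptic curve $y^2=x(x-1)(x-P(t))$.

\begin{proposition}\label{pro:sym}
Let $r\geq1$. There is an integer $m_0\geq1$ with the following property. For every large multiple $m$ of $m_0$, there is a separable additive $A\in\F_q[t]$ with $\deg A\leq p^m$ such that $L(Sym^rE_A,s)$ has an angle $\theta$ with
$$0<\theta\ll q^{-\frac{m}{4r(2r+1)}} .$$
\end{proposition}

\begin{proof}
\emph{The Fourier transform.} Let $\mathcal{F}$ be the middle extension to $\mathbb{A}^1$ of the $r$-th symmetric power of the $H^1$ of the Legendre curve $E_t$, normalised to have weight $0$. The Legendre curve has geometric monodromy group $SL_2$, and its singular fibres at $0,1,\infty$ have types $I_2,I_2,I_2^*$. So $\mathcal{F}$ is geometrically irreducible and tame. Its local monodromy at $0$ and $1$ is a unipotent Jordan block of size $r+1$. At infinity it is such a block, twisted by a character of order at most $2$.

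Let $\mathcal{G}$ be the Fourier transform of $\mathcal{F}$. Its stalk at $v$ is $H^1_c(\mathbb{A}^1_{\overline{\F}_q},\mathcal{F}\otimes\mathcal{L}_{\psi(vt)})$, and the other cohomology groups vanish. We use the following properties of the Fourier transform (\cite{La}; \cite{Ka2}, sections 7.3 and 7.4).
\begin{itemize}
\item On a dense open set $U$, the sheaf $\mathcal{G}$ is lisse, geometrically irreducible and pure of weight $1$.
\item As $\mathcal{F}$ is tame, the rank $b$ of $\mathcal{G}$ is the sum of the drops of $\mathcal{F}$ at the finite points. Thus $b=2r$.
\item The Jordan blocks of $\mathcal{F}$ at infinity reappear, with inverse characters, in a quotient of the local monodromy of $\mathcal{G}$ at $0$.
\end{itemize}
Since $r+1\geq2$, the last property shows that the geometric monodromy group of $\mathcal{G}$ is infinite. Let $\mathcal{K}\subset U(b)$ be a maximal compact subgroup of its complex points. It has positive dimension.

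\emph{Equidistribution.} By \cite{De}, section 1.3, and Schur's lemma, there are an integer $m_0\geq1$ and a number $\xi$ of modulus $1$ with the following property. If $m_0$ divides $m$, $Q=q^m$ and $v\in U(\F_Q)$, then the Frobenius of $\F_Q$ at $v$ has the same eigenvalues as $\sqrt Q\,\xi^m\kappa_v$, for a conjugacy class $\kappa_v$ of $\mathcal{K}$. Deligne's equidistribution theorem, in the form of \cite{Ka1}, theorem 3.6, states that for every representation $\rho$ of $\mathcal{K}$
$$\sum_{v\in U(\F_Q)}\Big(\tr\rho(\kappa_v)-\int_{\mathcal{K}}\tr\rho\Big)\ll\sqrt Q\,\dim\rho .$$
For $j\geq1$, the function $\tr(\kappa^j)$ is the alternating sum of the characters of the hook representations of $U(b)$ of size $j$. These are contained in the spaces $Sym^{j-i}\otimes\Lambda^i$ with $0\leq i<b$, so their total dimension is $O(j^{b-1})$. Hence, for $j\neq0$,
\begin{equation}\label{eq:power}
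\sum_{v\in U(\F_Q)}\Big(\tr(\kappa_v^j)-\int_{\mathcal{K}}\tr(\kappa^j)d\kappa\Big)\ll|j|^{b-1}\sqrt Q .
\end{equation}

\emph{A small angle.} Fix a smooth $w\geq0$ with support in $]1,3[$ and equal to $1$ on $[3/2,5/2]$. Let $T=Q^{1/(2b(b+1))}$ and
$$W(\kappa)=\sum_{\varphi}\sum_{l\in\Z}w\left(T\Big(\frac\varphi{2\pi}+l\Big)\right),$$
where $e^{i\varphi}$ runs over the eigenvalues of $\xi^m\kappa$. A maximal torus of $\mathcal{K}$ has a non-trivial weight on $\mathbb{C}^b$, and this weight maps it onto the unit circle. So there is $\kappa_0\in\mathcal{K}$ such that $\xi^m\kappa_0$ has the eigenvalue $e^{4i\pi/T}$. The eigenvalues of unitary matrices vary in a Lipschitz way, so $W\geq1$ on a ball of radius $\gg1/T$ around $\kappa_0$. Thus $\int_{\mathcal{K}}W\gg T^{-b^2}$. By (\ref{eq:poisson}) and (\ref{eq:power}), there is $c>0$ such that
$$\sum_{v\in U(\F_Q)}W(\kappa_v)\geq cQT^{-b^2}-O\big(T^{b-1}\sqrt Q\big)=\sqrt Q\,\big(cT^b-O(T^{b-1})\big).$$
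The proper subfields contribute $O(\sqrt Q)$. For large $m$, we obtain $v$ of degree $m$ at which Frobenius has an eigenvalue $\sqrt Q\,e^{i\varphi}$ with $2\pi/T<\varphi<6\pi/T$.

\emph{The $L$-function.} Choose $A$ for this $v$ by lemma \ref{lem:add}(c). Since $A$ is \'etale on $\mathbb{A}^1$, the Euler product of $L(Sym^rE_A,s)$ over the finite places is the $L$-function of the pull-back of $\mathcal{F}$ by $A$. By lemma \ref{lem:add}(b) and the trace formula, it equals
$$\prod_{v'}\det\left(1-u^{\deg v'}\Fr_{v'}\mid\mathcal{G}_{v'}\right),$$
where $v'$ runs over the $\sigma$-orbits in $V_A$. The Euler factor at infinity has weights at most $0$, so it has neither a zero nor a pole on the critical line. Hence $\theta=\varphi/m$ is an angle of $L(Sym^rE_A,s)$.
\end{proof}

\subsection{Reaching every conductor}\label{ss:cover}

\begin{lemma}\label{lem:cover}
Let $n\geq1$, $1\leq j\leq4pn$, and let $k\geq5pn$ be a multiple of $p$. There are $q^{k/p-5n}$ monic polynomials $R\in\F_q[t]$ of degree $k$, with $R(0)=0$, which have the following property. For every squarefree $P$ with $P(0)=0$, the polynomial $P(R(t))$ vanishes to order exactly $j$ at $0$, and all its other roots are simple.
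\end{lemma}

\begin{proof}
Let $\epsilon=1$ if $p$ divides $j$, and $\epsilon=0$ otherwise. Take
$$R=t^j+\epsilon t^{j+1}+t^{5pn}S(t^p),$$
with $S$ monic of degree $k/p-5n$. Then $R$ vanishes to order $j$ at $0$. Its derivative is $jt^{j-1}$ or $t^j$, and has no root other than $0$.
\end{proof}

\paragraph*{Proof of theorem \ref{th:1}(ii)}
Let $m$ be large. Take $A$ and $\theta$ from proposition \ref{pro:hyp}. Put $n=\deg A$, let $a$ be the leading coefficient of $A$, and let $P=a^{-2}A(A-4)$. This polynomial is monic and squarefree, and defines a member of $\mathcal{Q}(n-1)$. Since $n\leq p^m$, this member satisfies
$$\gp\ll nq^{-m/4}/m\ll n^{1-e/4}/\log n .$$
As $n\geq m$, we obtain the assertion about infinitely many $g$.

Now let $g\geq10p^{2m+1}$. Put
$$k=p\left\lceil\frac{g+1}{pn}\right\rceil,\qquad h=nk-g-1,\qquad j=2h+1 .$$
Then $0\leq h<pn$ and $k/p-5n\geq g/(2pn)$. For $R$ as in lemma \ref{lem:cover}, the polynomial $D=P(R)/t^{2h}$ is monic and squarefree, of degree $2nk-2h=2g+2$. The map $(t,y)\mapsto(R(t),at^hy)$ is a non-constant morphism from $y^2=D(t)$ to $C_A$. Hence $\theta$ is also an angle of $y^2=D(t)$.

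Distinct polynomials $R$ give distinct polynomials $D$. Indeed, $P(R_1)=P(R_2)$ means that
$$A(R_1-R_2)\big(A(R_1+R_2)-4\big)=0 .$$
The second factor does not vanish at $0$. So $R_1-R_2$ is constant, and therefore zero.

We have shown that, whenever $g\geq10p^{2m+1}$,
\begin{equation}\label{eq:count}
\text{at least } q^{g/(2p^{m+1})}\text{ members of }\mathcal{Q}(g)\text{ satisfy }\gp\ll gq^{-m/4}/m .
\end{equation}
The largest admissible $m$ satisfies $p^m\asymp g^{1/2}$, which gives $\gp\ll g^{1-e/8}/\log g$.

Finally, let $e\geq8$ and take the least $m$ such that $p^m\geq(g/\sqrt{\log g})^{4/e}$. For large $g$ it is admissible, and $p^m=o(g^{4/e})$. Then (\ref{eq:count}) provides at least $\exp(g^{1-4/e})$ members with $\gp\ll(\log g)^{-1/2}$. \hfill$\Box$

\paragraph*{Proof of theorem \ref{th:1}(iii)}
Let $M$ be large, and let $m$ be the largest multiple of $m_0$ with $10p^{2m+1}\leq M-1$. Then $p^m\asymp M^{1/2}$. Take $A$ and $\theta$ from proposition \ref{pro:sym}, and put
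$$n=\deg A,\qquad k=2p\left\lceil\frac{M-1}{4pn}\right\rceil,\qquad j=2nk+2-M .$$
We have $1\leq j\leq4pn$ and $k\geq5pn$. Choose $R$ by lemma \ref{lem:cover} and let $E=E_{A(R)}$.

The finite places of bad reduction of $E$ are the roots of $A(R)(A(R)-1)$, and the reduction there is multiplicative. By lemma \ref{lem:cover}, there are $2nk-j+1$ distinct roots. The reduction at infinity is also multiplicative, because $\deg A(R)$ is even. So $E$ is semistable and its conductor has degree $M$. Its $r$-th symmetric power has $N=rM-2(r+1)$.

The curve $E$ is the pull-back of $E_A$ by the separable map $R$. The cohomology group which defines $L(Sym^rE_A,s)$ is thus a direct summand of the one which defines $L(Sym^rE,s)$. So $\theta$ is an angle of $L(Sym^rE,s)$, and
$$\gp\ll M\,p^{-\frac{em}{4r(2r+1)}}\ll M^{1-\frac e{8r(2r+1)}} .$$
\hfill$\Box$

\subsection{A density theorem without restriction on the support}\label{ss:dens}

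\paragraph*{Proof of theorem \ref{th:3}}
Let $Q=q^m$ and $N=2g$. By lemma \ref{lem:add}(b), $A$ splits over $\F_Q$ if and only if $V_A\subset\F_Q$. Likewise, $1\notin A(\F_q)$ if and only if $\Tr_{\F_q/\F_p}$ is not identically zero on $V_A\cap\F_q$. By lemma \ref{lem:add}(a), the mean over $\mathcal{A}_m$ is the mean over the stable subgroups $V$ of order $p^m$ with these two properties.

\emph{The stable subgroups.} Let $H$ be the kernel of $\Tr_{\F_Q/\F_q}$. Since $p$ is a primitive root modulo $m$, the ring $\F_p[\sigma]/(\sigma^m-1)$ is the product of $\F_p$ and a field $\mathbb{K}$ with $p^{m-1}$ elements. Accordingly $\F_Q=\F_q\oplus H$, and $V=V_0\oplus V_1$, where $V_0$ is an $\F_p$-subspace of $\F_q$ and $V_1$ is a $\mathbb{K}$-subspace of $H$. We have
$$\dim_{\F_p}V_0+(m-1)\dim_{\mathbb{K}}V_1=m,\qquad\dim_{\F_p}V_0\leq e<m ,$$
so both dimensions are $1$. We fix $V_0$ and average over all the $\mathbb{K}$-lines $V_1$. Each non-zero element of $H$ lies on exactly one of them.

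\emph{Points of degree $1$.} By lemma \ref{lem:angles}, the angles coming from $V_0\setminus\{0\}$ belong, modulo $2\pi$, to a finite set which is independent of $m$ and does not contain $0$. They contribute $O(1/g)$ to $D[\Phi]$.

\emph{Points of degree $m$.} The other points of $V$ have degree $m$. Lemma \ref{lem:angles} and relation (\ref{eq:poisson}) with $T=N/m$ show that they contribute
$$\frac1N\sum_{j\in\Z}\widehat\Phi\Big(\frac{jm}N\Big)\sum_{v\in V\setminus V_0}\tau_j(v).$$
The term $j=0$ equals $2(p^m-p)\widehat\Phi(0)/N=\widehat\Phi(0)+O(1/g)$. For $j\neq0$, we have
$$\E_{V_1}\sum_{v\in V\setminus V_0}\tau_j(v)=\frac{p^{m-1}-1}{q^{m-1}-1}\sum_{v\in(V_0+H)\setminus V_0}\tau_j(v).$$
The indicator function of $V_0+H$ is the mean of $\psi_{\F_Q}(av)$ over the $a\in\F_q$ such that $\Tr_{\F_q/\F_p}(aV_0)=0$. Our condition on $V_0$ excludes $a=\pm4$. By lemma \ref{lem:katz}, the last sum is $O(|j|\sqrt Q)$. The factor in front of it is $O(N/Q)$. The terms $j\neq0$ therefore contribute on average
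$$\ll Q^{-1/2}\sum_{j\neq0}|j|\,\Big|\widehat\Phi\Big(\frac{jm}N\Big)\Big|\ll\frac{N^2}{m^2\sqrt Q}\ll\frac{g^{2-e/2}}{(\log g)^2}.$$
\hfill$\Box$

\begin{thebibliography}{MPPRW}
\bibitem[BDPW]{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen, C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.
\bibitem[Be]{Be} D. Bernard, \emph{Small first zeros of $L$-functions}, arXiv:1404.6429.
\bibitem[CCM]{CCM} E. Carneiro, A. Chirre, M. B. Milinovich, \emph{Hilbert spaces and low-lying zeros of $L$-functions}, Adv. Math. 410 (2022).
\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem[Fu]{Fu} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.
\bibitem[Gr]{Gr} R. Griffon, \emph{Bounds on special values of $L$-functions of elliptic curves in an Artin--Schreier family}, arXiv:1801.08492.
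\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. 37 (1986), 27--38.
\bibitem[Ho]{Ho} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. 225 (1967), 209--220.
\bibitem[HR]{HR} C. P. Hughes, Z. Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Quart. J. Math. 54 (2003), 309--333.
\bibitem[Ka1]{Ka1} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, 1988.
\bibitem[Ka2]{Ka2} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.
\bibitem[KS]{KS} N. M. Katz, P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999), 1--26.
\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.
\bibitem[Li]{Li} W. Li, \emph{Vanishing of hyperelliptic $L$-functions at the central point}, arXiv:1801.02873.
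\bibitem[Liu]{Liu} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.
\bibitem[MPPRW]{MPPRW} J. Miller, P. Patzt, D. Petersen, O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.
\bibitem[PU]{PU} R. Pries, D. Ulmer, \emph{Arithmetic of abelian varieties in Artin--Schreier extensions}, arXiv:1305.5247.
\bibitem[Ru]{Ru} Z. Rudnick, \emph{Traces of high powers of the Frobenius class in the hyperelliptic ensemble}, Acta Arith. 143 (2010), 81--99.
\bibitem[Wa]{Wa} V. Y. Wang, \emph{Notes on zeta ratio stabilization}, arXiv:2402.01214.
\bibitem[We]{We} A. Weil, \emph{Numbers of solutions of equations in finite fields}, Bull. Amer. Math. Soc. 55 (1949), 497--508.
\end{thebibliography}

\end{document}
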